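\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}

\begin{document}
\title{Sharp phase transition for random loop models\\ on irregular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random loop model with crosses and double bars on trees that need
not be regular. We prove that there is a single critical parameter, with
infinite loops at all larger parameters, in two settings. The first consists of
all trees with at most $D$ children per vertex and branching number at least
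$\sqrt{3D}$. The second consists of all Galton-Watson trees of sufficiently
large mean $m$, with no further assumption on the offspring law. For the latter
we also determine the critical parameter to leading order. It lies between $1/m$
and $(2+o(1))/m$ and depends on more than the mean.
\end{abstract}

\section{Introduction}

Let $T=(V,E)$ be a locally finite tree with root $r$, let
$\Tb=\mathbb R/\beta\mathbb Z$ with $\beta>0$, and fix $u\in[0,1]$. Every edge
carries an independent Poisson process of rate one on $\Tb$, whose points are
called \emph{links}. Each link is independently a \emph{cross} with probability
$u$ and a \emph{double bar} otherwise. The links decompose $V\times\Tb$ into
\emph{loops}. To trace a loop, move along the circle at a vertex and jump across
every link that is met, keeping the direction of motion at a cross and reversing
it at a double bar. For $u=1$ the loops describe the cycles of the random
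stirring process of Harris \cite{Har}. The general model comes from quantum spin
systems \cite{Uel}.

One expects that infinite loops appear at a critical value of $\beta$ and then
persist. This is hard to prove because an additional link may split a loop, so
that the usual monotone coupling gives no information.

Most results concern the $d$-ary tree. Angel \cite{Ang} found infinite cycles for
a range of $\beta$, and Hammond \cite{Ham13,Ham15} treated large $\beta$ and
proved sharpness for large $d$. For general $u$, Bj\"ornberg and Ueltschi
\cite{BU} located the transition to second order in $1/d$, and Hammond and Hegde
\cite{HH} proved sharpness for $d\ge56$. The work closest to ours is that of
Betz, Ehlert, Lees and Roth \cite{BELR}. Their Theorem~2.1 shows that for
$d\ge3$ there is exactly one transition in $(0,d^{-1/2})$. In combination with
\cite{HH}, it excludes further transitions when $d\ge16$. On Galton-Watson
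trees, conditions for the existence of both phases were given in \cite{BEL}.
Klippel, Lees and M\"onch showed that loops percolate strictly later than links
if the mean is finite \cite{KLM1}, and that for $u=1$ the threshold vanishes if
the mean is infinite \cite{KLM2}. In these two papers the threshold is the
infimum of the parameters with infinite loops, so a return to finite loops is
not excluded.

In this paper we remove both the regularity of the tree and the upper bound on
$\beta$ from the theorem of \cite{BELR}. Theorem~\ref{thm:det} applies to
deterministic trees without any symmetry, and the $d$-ary trees with $d\ge3$ are
special cases. Theorem~\ref{thm:gw} applies to every Galton-Watson tree of large
mean, even if the variance is infinite or most vertices are leaves.

From \cite{Ang,BELR} we take the idea that an edge with exactly one link renews
the loop. From \cite{BELR} we also take the idea of differentiating the weights
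of clusters of edges with several links. On a deterministic tree we apply these
ideas along each path and conclude with the second moment method of Lyons, see
\cite[Chapter~5]{LP}. The weights cease to be monotone when a vertex has more
than $\beta^{-2}$ children, and on a general Galton-Watson tree such vertices may
account for the whole mean. Most of our work concerns them. We show that they
rarely produce short loops, that they connect incoming strands almost uniformly
at random when the degree is much larger than $\beta^{-2}$, and that degrees of
order $\beta^{-2}$ are governed by an exactly solvable chord model.

Section~\ref{sec:results} contains the statements. In Section~\ref{sec:renewal}
we set up the renewal scheme and prove Theorem~\ref{thm:det}.
Section~\ref{sec:large} deals with vertices of large degree and
Section~\ref{sec:gw} with Galton-Watson trees. The chord model is solved in
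Section~\ref{sec:chords}.

\section{Main results}\label{sec:results}

Let $\gamma$ be the loop through $(r,0)$ and $|\gamma|$ the number of vertices
it visits. We write $|x|$ for the distance from $x$ to $r$. A \emph{cutset} is a
finite set $\Pi\subseteq V\setminus\{r\}$ that meets every infinite path from
$r$. The branching number of $T$ is
\[
\br(T)=\sup\Big\{b>0:\ \inf_\Pi\sum_{x\in\Pi}b^{-|x|}>0\Big\}.
\]

\begin{thrm}[Sharpness on deterministic trees]\label{thm:det}
Suppose that every vertex of $T$ has at most $D$ children and that
$\br(T)\ge\sqrt{3D}$. Then for every $u\in[0,1]$ there is
$\beta_c\in[D^{-1},D^{-1/2}]$ such that
\begin{enumerate}
\item[(i)] $|\gamma|<\infty$ almost surely for all $\beta<\beta_c$,
\item[(ii)] $|\gamma|=\infty$ with positive probability for all $\beta>\beta_c$.
\end{enumerate}
\end{thrm}

For instance, the numbers of children may vary arbitrarily between $d$ and
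$d^2/3$, for any $d\ge3$. On Galton-Watson trees we need no control of the large
degrees at all.

\begin{thrm}[Sharpness on Galton-Watson trees]\label{thm:gw}
For every $u\in[0,1]$ there is $m_0$ with the following property. Let $T$ be a
Galton-Watson tree whose offspring variable $Z$ has mean $m\in[m_0,\infty)$. Then
there is a deterministic $\beta_c\in(0,\infty)$ such that
\begin{enumerate}
\item[(i)] if $\beta\le\beta_c$, then $|\gamma|<\infty$ almost surely on almost
every $T$,
\item[(ii)] if $\beta>\beta_c$, then $|\gamma|=\infty$ with positive probability
on almost every infinite $T$.
\end{enumerate}
\end{thrm}

To describe $\beta_c$, put $q=2u(1-u)$ and $K_u(t)=K((1-q)t,qt)$, where
\begin{equation}\label{eq:K}
\begin{split}
K(a,b)=\frac23+\frac13\int_0^1\Big[&(4-x)\e^{-2ax-bx(2-x)}\\
&-(1-x)\e^{-bx(2-x)}-(1+2x)\e^{-2ax-b}\Big]\dd x .
\end{split}
\end{equation}

\begin{thrm}[Asymptotics of $\beta_c$]\label{thm:asy}
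Fix $u\in[0,1]$. As $m\to\infty$, uniformly over offspring laws of mean $m$,
\[
\beta_c\,\E\big[Z\,K_u(\beta_c^2Z/2)\big]\to1
\qquad\text{and}\qquad 1\le m\beta_c\le2+o(1).
\]
\end{thrm}

For constant $Z$ this is the known relation $m\beta_c\to1$. If instead $Z$ takes
only the values $0$ and $m^3$, then $m\beta_c$ tends to $2$ for $u\in\{0,1\}$ and
to $3/2$ for $0<u<1$.

We do not prove sharpness on every tree, or on every supercritical Galton-Watson
tree. Our $m_0$ is not explicit and may depend on $u$, and
Theorem~\ref{thm:det} makes no claim at $\beta=\beta_c$.

\section{The renewal scheme}\label{sec:renewal}

For $y\ne r$, let $e_y$ be the edge from $y$ to its parent and $T_y$ the subtree
formed by $y$ and its descendants. A \emph{loop of $T_y$} is a loop for the links
inside $T_y$. We write $N^e$ for the number of links on $e$, and
$\partial=\beta\frac{\mathrm d}{\mathrm d\beta}$.

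Call $\beta$ \emph{subcritical} if $|\gamma|<\infty$ almost surely. In that case
all loops are almost surely finite. Indeed, an infinite loop is a loop of $T_y$,
where $y$ is its vertex closest to the root. With positive probability the path
from $r$ to $y$ has one link on each edge and the other edges at the ancestors of
$y$ are empty. By rotation invariance, $\gamma$ would then be infinite with
positive probability. Finiteness of all loops is preserved when finitely many
links are added or deleted.

Let $A_y\subseteq\Tb$ be the set of times that the root loop spends at the parent
of $y$ after the links on $e_y$ are deleted. Then $\gamma$ visits $y$ if and only
if $e_y$ has a link in $A_y$. The quantities
\[
h(y)=\P(y\in\gamma)=\E\big[1-\e^{-|A_y|}\big],\qquad
g(y)=\P(y\in\gamma,\,N^{e_y}=1)=\e^{-\beta}\E|A_y|
\]
therefore satisfy $g\le h\le\e^\beta g$.

A link between two different finite loops merges them. This gives the
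\emph{renewal property} of \cite[Lemma~3.1]{BELR}. If all loops are finite and
$e_y$ has a single link, at time $s$, then this link and the links in $T_y$ do
not affect the connections outside $T_y$. If moreover $s\in A_y$, then $\gamma$
contains the loop of $T_y$ through $(y,s)$.

\begin{lem}\label{lem:step}
Let $\beta$ be subcritical and let $z$ be a child of $y$. Let $L$ be the time
spent at $y$ by the loop of $T_y$ through $(y,0)$ after the links on $e_z$ are
deleted. With $p(\beta)=\beta/(\e^\beta-1)$,
\begin{equation}\label{eq:step}
\P(z\in\gamma\mid y\in\gamma)\ge
\int_0^\beta\e^{-x}\max\{\e^{-x},p(\beta)\}\,\P(L>x)\dd x .
\end{equation}
If $z$ has $k$ siblings, then for $x<\beta$,
\begin{equation}\label{eq:sib}
\P(L>x)\ge\big((1+x)\e^{-x}\big)^k\ge\e^{-kx^2/2}.
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:step} equals
$\int_0^\beta\e^{-x}\P(|A_z|>x\mid y\in\gamma)\dd x$. For $y=r$ we have
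$|A_z|=L$. Otherwise, delete the links on $e_z$ and follow the root loop until it
first crosses $e_y$, at time $s$. It then runs along the loop of $T_y$ through
$(y,s)$ until it meets a link of $e_y$. The undiscovered links of $e_y$ are
Poisson with rate at most one. By rotation invariance,
$\P(|A_z|>x\mid y\in\gamma)\ge\e^{-x}\P(L>x)$.

If $e_y$ has exactly one link in $A_y$ and at most one outside $A_y$, then each of
these links merges two loops. The root loop then contains the whole loop of $T_y$
through $(y,s)$. Put $a=|A_y|$ and $f(a)=a/(1-\e^{-a})$. Given $A_y$ and
$y\in\gamma$, this event has probability $\e^{-\beta}f(a)(1+\beta-a)$. Since
$f\ge1$ and $f'\le1$, this is at least $\e^{-\beta}f(\beta)=p(\beta)$, and
\eqref{eq:step} follows.

For \eqref{eq:sib}, attach the $k$ edges one at a time. Suppose that the current
loop spends time $\ell$ at $y$, and parametrise this time in the order of
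traversal. The links of the next edge form a Poisson process on $[0,\ell]$. The
new loop retains the part before the first of them and the part after the last.
For $x<\ell$, the retained time exceeds $x$ with probability $(1+x)\e^{-x}$.
\end{proof}

On a deterministic tree, the next lemma replaces the extinction criterion for a
Galton-Watson process.

\begin{lem}\label{lem:cut}
Let $T$ have at most $D$ children per vertex and let $\beta$ be subcritical. Then
$\inf_\Pi\sum_{x\in\Pi}w^{|x|}h(x)=0$ for every $w\in(0,1)$.
\end{lem}

\begin{proof}
Write $g_y$ for the function $g$ of the tree $T_y$, and put
$C_\beta=(1+\beta)\e^\beta$. We claim that for a strict descendant $x$ of $y\ne r$,
\begin{equation}\label{eq:sub}
g(x)\le C_\beta\,g(y)\,g_y(x).
\end{equation}
Delete the links on $e_x$ and choose a uniform point $U$ on the circle at the
parent of $x$. Let $B$ be the set of times spent at $y$ by the loop of $T_y$
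through $U$. This set is independent of $A_y$, its law is rotation invariant, and
$g_y(x)=\e^{-\beta}\E|B|$. For $U$ to lie on the root loop, $e_y$ must have a link
in $A_y$ and a link in $B$. Hence
\[
\frac{g(x)}{\beta\e^{-\beta}}\le\E|A_y\cap B|+\E|A_y|\,\E|B|
=\frac{1+\beta}{\beta}\,\E|A_y|\,\E|B|,
\]
which is \eqref{eq:sub}.

Suppose that the infimum is positive, and choose $J$ with $v=C_\beta w^J<1$. The
vertices at levels $0,J,2J,\dots$ form a tree, the skeleton. For a skeleton path
$r=x_0,\dots,x_n=x$, let $E_x$ be the event that $x\in\gamma$ and that each of
$e_{x_1},\dots,e_{x_n}$ has a single link. By the renewal property,
\[
\Gamma(x):=\P(E_x)=\prod_{i=1}^ng_{x_{i-1}}(x_i).
\]
Each factor is at least $(\beta\e^{-D\beta})^J$. Let $x,x'$ be at the same level,
with last common skeleton ancestor $z$. Bounding the joint probability of the two
steps out of $z$ by one gives
\[
\P(E_x\cap E_{x'})\le M\,\Gamma(x)\Gamma(x')/\Gamma(z),
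\qquad M=(\beta\e^{-D\beta})^{-2J}.
\]
By \eqref{eq:sub}, $w^{|x|}h(x)\le v^n\Gamma(x)$ for $|x|=nJ$. The max-flow
min-cut theorem thus provides a flow $\theta$ from $r$ to infinity on the
skeleton, of strength $\theta(r)>0$, with $\theta(x)\le v^n\Gamma(x)$ for
$|x|=nJ>0$. The variables $X_n=\sum_{|x|=nJ}\theta(x)\mathbf 1_{E_x}/\Gamma(x)$
have mean $\theta(r)$, and
\[
\E X_n^2\le M\sum_z\frac{\theta(z)^2}{\Gamma(z)}
\le M\theta(r)\Big(\theta(r)+\sum_{i\ge1}v^i\Big).
\]
Hence $\P(X_n>0)$ is bounded away from zero, which contradicts subcriticality.
\end{proof}

The following is a version of the computation in
\cite[Proposition~3.6]{BELR} along a single path.

\begin{lem}\label{lem:mono}
On a finite tree with at most $D$ children per vertex, for $\beta\le D^{-1/2}$,
\[
\partial\ln g(x)\ge|x|\,\frac{1-D\beta^2}{1+\beta}.
\]
\end{lem}

\begin{proof}
Let $S$ be the subtree formed by the path from $r$ to the parent of $x$ and by
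all vertices joined to this path through edges with at least two links. Decompose
the event defining $g(x)$ according to $S$ and the link numbers $n_e\ge1$ on the
$|S|$ edges in $E(S)\cup\{e_x\}$. At most $(D-1)|S|$ further edges leave $S$.
They carry at most one link and do not affect whether $x\in\gamma$. Each term of
the decomposition is therefore a constant times a product of factors
$\beta^{n_e}\e^{-\beta}$ and $(1+\beta)\e^{-\beta}$. Applying $\partial\ln$ to a
nonzero term gives at least
\[
|S|(1-\beta)-(D-1)|S|\frac{\beta^2}{1+\beta}=|S|\,\frac{1-D\beta^2}{1+\beta},
\]
and $|S|\ge|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\beta<\beta'\le D^{-1/2}$ with $\beta'$ subcritical. Write $h^{(n)}$ for the
function $h$ of the tree truncated at depth $n$. An infinite loop $\gamma$ visits
every cutset $\Pi$. By Lemma~\ref{lem:mono} there is $w<1$ such that, for each
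$\Pi$ and all large $n$,
\[
\P_\beta(|\gamma|=\infty)\le\sum_{x\in\Pi}h^{(n)}_\beta(x)
\le\e^\beta\sum_{x\in\Pi}w^{|x|}h^{(n)}_{\beta'}(x).
\]
As $\gamma$ is finite at $\beta'$, we have $h^{(n)}_{\beta'}(x)\to h_{\beta'}(x)$.
Lemma~\ref{lem:cut} now shows that $\beta$ is subcritical. Every $\beta\le1/D$ is
subcritical because the edges with links do not percolate. It remains to show
that no $\beta\ge D^{-1/2}$ is subcritical.

For a subcritical $\beta$, Lemma~\ref{lem:step} gives $h(y)\ge\lambda^{|y|}$ with
\[
\lambda=\int_0^\beta\max\{\e^{-x},p(\beta)\}(1+x)^{D-1}\e^{-Dx}\dd x .
\]
Then $\lambda\br(T)\le1$ by Lemma~\ref{lem:cut}. So it suffices to check that
$\lambda>(3D)^{-1/2}$ for $\beta\ge D^{-1/2}$. Note that $D\ge3$, since
$\br(T)\le D$.

For $D\ge4$ we use $\lambda\ge\int_0^{D^{-1/2}}(1+x)^{D-1}\e^{-(D+1)x}\dd x$. This
integral exceeds $0.293>12^{-1/2}$ for $D=4$ and $0.271>15^{-1/2}$ for $D=5$. For
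$D\ge6$, the bound $(1+x)\e^{-x}\ge\e^{-x^2/2}$ and Jensen's inequality show that
it is at least
\[
D^{-1/2}\exp\Big(-D^{-1/2}-\frac{D-1}{6D}\Big)\ge D^{-1/2}\e^{-0.548}>(3D)^{-1/2}.
\]
Let $D=3$. For $\beta\ge0.65$ we have
$\lambda\ge\int_0^{0.65}(1+x)^2\e^{-4x}\dd x>0.338$. For
$\beta\in[\beta_1,\beta_2]$ with $\beta_1\ge0.3$,
\[
\lambda\ge\int_0^{0.3}(1+x)^2\e^{-4x}\dd x
+p(\beta_2)\int_{0.3}^{\beta_1}(1+x)^2\e^{-3x}\dd x .
\]
The intervals $[0.577,0.59]$ and $[0.59,0.65]$ give the lower bounds
$0.2206+0.7338\cdot0.154$ and $0.2206+0.7099\cdot0.160$. Both exceed $1/3$.
\end{proof}

\section{Vertices of large degree}\label{sec:large}

From now on, $c$ and $C$ denote positive constants that may change from line to
line. In this section they are absolute.

Cutting $\Tb$ at a point produces a lower and an upper \emph{end}. A
\emph{rewiring} is a finite set of points together with a perfect matching of
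their ends, in which the two ends of a point are never matched to each other. A
family of rewirings with disjoint point sets decomposes $\Tb$ into loops.

If $z$ is a child of $y$ and all loops of $T_z$ are finite, the excursions into
$T_z$ define a rewiring of the circle at $y$. Its points are the times $s$ of
those links on $e_z$ for which the loop of $T_z$ through $(z,s)$ meets another
link of $e_z$. Through any other link, an excursion returns to the point where it
left and has no effect at $y$.

A rewiring with two points is a \emph{chord}. It is \emph{untwisted} if it matches
lower ends with upper ends, and \emph{twisted} otherwise. Two links to a leaf
give a chord, which is twisted exactly when their types differ. This happens with
probability $q$. For $u\in\{0,1\}$, every rewiring coming from a subtree matches
lower ends with upper ends, since each excursion crosses an even number of links.

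The bound \eqref{eq:sib} deteriorates as $k$ grows. Our first aim is a bound that
is uniform in $k$. Step~1 below adapts the cycle counting of \cite{Sch,Ber},
which yields an average over $k$. Exchangeability then allows us to fix $k$.

\begin{lem}\label{lem:short}
Consider $k$ independent rewirings with a common rotation invariant law. Suppose
that the points of one rewiring have intensity $\rho\in(0,1]$ and second
factorial moment density at most $1$. Then the length $L$ of the loop through $0$
satisfies $\E[(\rho/L)^{3/4}]\le C$.
\end{lem}

\begin{proof}
A nonempty rewiring has at least two points, so $\rho\le\beta$. Put
$x_1=\rho/10$ and $\lambda=k\rho$. Let $L_i$ be the length of the loop through $0$
when $i$ rewirings are present. Let $R$ be the number of rewirings used by this
loop when $i=k$.

The points of an additional rewiring cut the loops they hit into \emph{pieces},
one for each point. A piece is \emph{whole} if it is an entire loop, and
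\emph{proper} otherwise. Every new loop contains a proper piece or at least two
whole pieces. A proper piece runs between two different points. So the expected
number of proper pieces with length in a set $I$ is at most $\beta|I|$.

\emph{Step 1.} Fix $x\le x_1$, and call a loop or piece short if its length is at
most $x$. Suppose that rewiring $i+1$ produces $W$ short whole pieces and $P$
short proper pieces. Then the number of short loops changes by at most $-W/2+P$.
Also, $W+P$ is at least the number of new points on short loops. The expected
change is thus at most
\[
-\tfrac12\rho\beta\,\P(L_i\le x)+\tfrac32\beta x.
\]
There are no short loops initially, so
$\sum_{i=0}^k\P(L_i\le x)\le3(k+1)x/\rho$. We have $L_i=L$ whenever $i\le k$ is at
least the largest index of a rewiring used by the loop. Given $L$ and $R$,
exchangeability shows that the expected number of such $i$ is $(k+1)/(R+1)$.
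Hence
\begin{equation}\label{eq:avg}
\E\Big[\frac{\mathbf 1\{L\le x\}}{R+1}\Big]\le\frac{3x}{\rho}.
\end{equation}

\emph{Step 2.} Trace the loop at unit speed and reveal each rewiring when one of
its points is first met. After length $s\le x_1$, an undiscovered rewiring is
known only to avoid a set of measure $s$. It is therefore met at rate at least
$\rho-s\ge0.9\rho$. As long as fewer than $\lambda x_1/2\le k/20$ rewirings have
been found, discoveries occur at rate at least $0.8\lambda$. Comparison with a
Poisson process gives
\[
\P(x/2<L\le x_1,\ R<\lambda L/2)\le\e^{-c\lambda x}.
\]
Put $\varphi(\ell)=(\rho/\ell)^{3/4}\mathbf 1\{\ell\le x_1\}$. We take a weighted
geometric mean of the last bound and of the bound from \eqref{eq:avg}. Summing
over $x=x_1,x_1/2,\dots$ yields
\begin{equation}\label{eq:atyp}
\E[\varphi(L);\,R<\lambda L/2]\le C\sum_x\Big(\frac\rho x\Big)^{3/4}
\Big(\frac{(1+\lambda x)x}{\rho}\Big)^{7/8}\e^{-c\lambda x/8}\le C .
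\end{equation}

\emph{Step 3.} Let $V_i=\E\varphi(L_i)$. Sum $\varphi$ of the length over all
loops that use the $k$-th rewiring. By exchangeability and rotation invariance,
this sum has expectation $(\beta/k)\E[\varphi(L)R/L]$.

A loop containing a proper piece contributes at most the value of $\varphi$ for
that piece. A loop containing whole pieces of lengths $\ell_1,\ell_2$ contributes
at most $2^{-7/4}(\varphi(\ell_1)+\varphi(\ell_2))$, by convexity of
$\ell^{-3/4}$. The expected sum of $\varphi$ over whole pieces is at most
$\rho\beta V_{k-1}$, and $\int\varphi\le4\rho$. Therefore
\[
\E\Big[\varphi(L)\frac{R}{\lambda L}\Big]\le0.3\,V_{k-1}+4 .
\]
With \eqref{eq:atyp} this gives $V_k\le0.6\,V_{k-1}+C$. Since $V_0=0$, the
sequence $V_k$ is bounded. Finally, $(\rho/L)^{3/4}\le\varphi(L)+10$.
\end{proof}

Next we show that many random chords connect a few marked strands almost
uniformly. Related mixing results for orientable random surfaces appear in
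\cite{Gam,CP,BCP}, and those of \cite{BCP} were applied to loops in \cite{KLM2}.
We use an exploration of the same kind as \cite{BCP}. We also need the
non-orientable case, and an error smaller than $n^{-1/2}$.

Take $2n$ points, each with a lower and an upper end, and write $\bar e$ for the
end opposite to $e$. Suppose that the $4n$ ends are connected in pairs by
\emph{strands}. In the \emph{oriented} case, a pair of ends is \emph{admissible}
if one is lower and the other upper, and every strand connects an admissible
pair. In the \emph{unoriented} case all pairs are admissible. Following the
strands and passing straight through the points decomposes the structure into
\emph{cycles}.

Now pair up the points uniformly at random. Glue each pair by joining $e$ to $f$
and $\bar e$ to $\bar f$, where $e$ and $f$ are ends of the two points, choosing
uniformly among the admissible ways. If $\nu\ge2$ strands are marked, the gluings
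and the unmarked strands induce an admissible matching $\pi$ of the $2\nu$ ends
of the marked strands.

\begin{lem}\label{lem:mix}
Let $s_0$ be the number of points on cycles with at most two points, and put
$\sigma=s_0+\nu+n^{1/4}$. The total variation distance between $\pi$ and a uniform
admissible matching $\pi^*$ is at most $C\nu^3(\sigma/n)^{3/4}$.
\end{lem}

\begin{proof}
We may assume $8\sigma<n$. Perform the gluings one at a time, removing the glued
points, concatenating strands and discarding closed loops. A concatenation is
marked if it contains a marked strand. When $2i$ points remain, we have a current
end $e$ of a marked strand. We choose $f$ uniformly among the admissible ends of
the other points, and join $e$ to $f$ and $\bar e$ to $\bar f$. Call the step a
\emph{junction} if it connects two marked ends. After a junction, choose any
marked end as the current one. After any other step, continue with the
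prolongation of $e$.

Let $\Delta$ be the number of unmarked strands passed, going along the cycle from
$\bar e$, before a marked strand is reached. Let $s$ be the number of points on
unmarked cycles with at most two points.

If $\Delta\ge2$, a junction occurs exactly when $f$ is marked, and it connects
only $e$ with $f$. Given this, $f$ is uniform among the admissible marked ends,
so we may couple it to be the partner of $e$ in $\pi^*$. If $\Delta\le1$, a
junction requires that $f$ or $\bar f$ is marked, or that they are the two ends
of one strand. We call such a junction a \emph{failure}. Its conditional
probability is at most $C(\nu+s)/i$.

Stop at a failure, when $s>\sigma$, when $i<8\sigma$, or when only one marked
strand remains. If the last of these occurs without a failure, then $\pi=\pi^*$.
We bound the probabilities of the other three.

A new unmarked cycle with at most two points can only arise if the two glued
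points lie within three steps of each other on one cycle. This has probability at
most $6/(2i-1)$ and increases $s$ by at most $4$. These probabilities sum to at
most $C\ln n$. By an exponential Markov inequality, $s$ ever exceeds $\sigma$
with probability at most $C/n$.

If $w\ge2$ marked strands remain, $f$ is marked with probability at least
$(2w-1)/(4i)$. In that case $w$ drops by one or a failure occurs. So $w(w-1)$,
set to zero after stopping, contracts in expectation by a factor $1-3/(4i)$. The
probability $u_i$ that $2i$ points are reached without an earlier stop, with
$w\ge2$, therefore satisfies
\begin{equation}\label{eq:ui}
u_i\le C\nu^2(i/n)^{3/4}.
\end{equation}
This bounds the probability of stopping because $i<8\sigma$.

To control failures, consider the new value $\Delta'$ after a step without a
junction. Follow the old cycle from $f$, starting along its strand. There are
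three possibilities.
\begin{itemize}
\item A marked strand is reached before either glued point. Then $f$ is
determined by the marked end reached and by $\Delta'$. So each value of $\Delta'$
arises from at most $2\nu$ choices of $f$.
\item The cycle is unmarked and has $j$ points. Then $\Delta'=\Delta+j-2$. The
case $j\le2$ has probability at most $s/(2i-1)\le1/8$.
\item The end $\bar e$ is reached along unmarked strands. Then
$\Delta'=\Delta-2$, and there are at most $\Delta$ such choices of $f$.
\end{itemize}
Junctions other than failures have probability at most $C\nu/i$. Let $v_i$ be the
expectation of $2^{-\Delta}$ on the event that the process is still running with
$2i$ points. Since $\Delta2^{-\Delta}\le1$, we obtain
\[
v_{i-1}\le\tfrac34v_i+C\nu u_i/i .
\]
By \eqref{eq:ui}, $v_i\le(3/4)^{n-i}+C\nu^3i^{-1/4}n^{-3/4}$. A failure thus has
probability at most
$\sum_{8\sigma\le i\le n}2v_i\,C\sigma/i\le C\nu^3(\sigma/n)^{3/4}$.
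\end{proof}

When the number of chords is of order one, we use the following exact result. It
is proved in Section~\ref{sec:chords}.

\begin{prop}\label{prop:chords}
Place independent Poisson numbers of untwisted and twisted chords, with means $a$
and $b$, at independent uniform points of a circle. Then two further uniform
points lie on the same loop with probability $K(a,b)$. Moreover, for all
$u\in[0,1]$ and $t\ge0$,
\[
K_u(t)\ge\tfrac12,\qquad K_u(t)+2tK_u'(t)\ge\tfrac1{50}.
\]
\end{prop}

\section{Galton-Watson trees}\label{sec:gw}

In this section $\P$ also averages over the tree, and subcriticality refers to
this measure.

\begin{prop}\label{prop:super}
There is an absolute constant $C_0>1$ such that, if $m$ is sufficiently large, no
$\beta\ge C_0/m$ is subcritical.
\end{prop}

\begin{proof}
Let $\beta$ be subcritical. The children of a vertex define independent rewirings
with a common rotation invariant law. The points of each are contained in a
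Poisson process of rate one. By the Mecke formula their intensity is
$\rho=\E[1-\e^{-L'}]$, where $L'$ is the time that $\gamma$ spends at the root.
The proof of \eqref{eq:sib} and Jensen's inequality give
$\P(L'>x)\ge\e^{-mx^2/2}$ for $x<\beta$. Hence
$\rho\ge c\min\{\beta,m^{-1/2}\}$.

By Lemma~\ref{lem:short}, the right side of \eqref{eq:step}, averaged over the
subtrees of the siblings, is at least $c\rho$ for any number of siblings. The
expected number of visited vertices therefore grows by a factor of at least
$cm\rho$ from each level to the next. This factor is at least $2$ if
$\beta\ge C_0/m$ with $C_0$ and $m$ large.

Consider the visited vertices at levels $J,2J,\dots$ whose path from the root
enters each of these levels through a single-link edge. By the renewal property
they form a Galton-Watson process. Since $g\ge\e^{-\beta}h$, its mean is at least
$\e^{-\beta}2^J$. For large $J$ it survives with positive probability, a
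contradiction.
\end{proof}

For the rest of the section, $1/m\le\beta\le C_0/m$ and $m$ is large. Constants
may depend on $u$, but not on the offspring law. Since
$m\,\P(N^e\ge2)\le m\beta^2/2\le C\beta$, the clusters of edges with at least two
links are almost surely finite.

Consider a vertex with $k$ children, each the root of an independent
Galton-Watson tree, and delete the links on all single-link edges. Put
$t=k\beta^2/2$. Place $\nu\ge2$ independent uniform \emph{marks} on the circle at
the vertex. Cutting the loops at the marks gives a matching $\pi$ of the $2\nu$
ends. For $\nu=2$, let $\kappa_k$ be the probability that the marks share a loop.
Derivatives below are those of absolutely continuous functions.

\begin{lem}\label{lem:vertex}
Let $f$ be a $[0,1]$-valued function of $\pi$ and of the positions of the marks
divided by $\beta$. Then $|\partial\E f|\le C\nu^4$. Moreover,
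$\kappa_k+\partial\kappa_k\ge1/100$ for all $k$ if $m$ is large, and
$\sup_{k,\beta}|\kappa_k-K_u(t)|\to0$ as $m\to\infty$, uniformly in the offspring
law.
\end{lem}

\begin{proof}
\emph{Step 1: A formula for the derivative.} Put
$\tilde N^e=N^e\mathbf 1\{N^e\ge2\}$. Reveal the value $\tilde N_j$ on the edge to
the $j$-th child. Whenever a revealed value is nonzero, also reveal the number of
children of the lower vertex and the values on the edges to them. Call the
outcome $\xi_j$. It takes countably many values, and $\E[f\mid\xi]$ does not depend
on $\beta$, where $\xi=(\xi_1,\dots,\xi_k)$.

Let $S_j$ be $\partial\ln$ of the probability of the outcome $\xi_j$. This is a
sum over the revealed edges, with summand $N^e-\beta$ if $N^e\ge2$ and
$-\beta^2/(1+\beta)$ otherwise. The summands are martingale differences with
variance at most $C\beta^2$. Given $\tilde N_j\ge2$, the expected number of
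further edges is at most $2m$. Consequently
\begin{equation}\label{eq:score}
\E S_j=0,\qquad\E\big[S_j^2(1+\tilde N_j)^4\big]\le C\beta^2,\qquad
\partial\E f=\E\Big[f\sum_{j=1}^kS_j\Big].
\end{equation}
Absolute continuity and termwise differentiation follow from Fubini's theorem,
because $\E|S_j|$ is bounded. In particular $|\partial\E f|\le C\sqrt t$.

\emph{Step 2: Bounded $t$.} Call child $j$ \emph{empty} if $\tilde N_j=0$. Call it
\emph{simple} if $\tilde N_j=2$ and no edge to its children has two or more
links. A simple child gives a chord with uniform points, twisted with probability
$q$. Since $m\beta^2\le C\beta$, the probability
\[
p_s=\tfrac12\beta^2\e^{-\beta}\,\E\big[((1+\beta)\e^{-\beta})^Z\big]
\]
of being simple satisfies $p_s=\beta^2/2+O(\beta^3)$ and
$\partial p_s=\beta^2+O(\beta^3)$.

A child is neither empty nor simple with probability $O(\beta^3)$. By
\eqref{eq:score} and the Cauchy-Schwarz inequality, these outcomes contribute
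$O(\beta^{5/2})$ to $\E|S_j|$. Thus
$\partial\kappa_k=k\beta^2I+O(k\beta^{5/2})$, where $I$ is the expected effect of
adding one chord to the other $k-1$ rewirings. Both $k$ and $k-1$ rewirings can be
coupled to equal a Poisson$(t)$ family of chords, outside an event of probability
$O((1+t)\beta)$. For that family, the effect of adding a chord is $K_u'(t)$. Hence
\begin{equation}\label{eq:bounded}
|\kappa_k-K_u(t)|+|\partial\kappa_k-2tK_u'(t)|\le C(1+t)^2\sqrt\beta .
\end{equation}

\emph{Step 3: Mixing for $t\ge2$.} We use Lemma~\ref{lem:mix}, in the oriented
case if $u\in\{0,1\}$ and in the unoriented case otherwise. If $u\in\{0,1\}$,
\emph{select} each simple child independently with probability $1/2$. Otherwise,
select it with probability $q$, in such a way that a selected chord is twisted
with probability $1/2$. This is possible because $q/2\le\min\{q,1-q\}$. The number
$n$ of selected children is at least $ct$, outside an event of probability
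$C\e^{-ct}$.

Replace the selected chords by empty rewirings, and call the result the
background. It satisfies the assumptions of Lemma~\ref{lem:short} with
$\rho\ge c\beta$, because of the unselected simple children. So the relative
length $\ell=L/\beta$ of the background loop through a uniform point satisfies
$\E\ell^{-3/4}\le C$.

Given $\xi$, the selection and the background, the $2n$ points of the selected
chords are independent and uniform. They cut the background loops into strands,
and they are glued as in Lemma~\ref{lem:mix}. A loop of relative length $\ell$
contains at most one of $2n-1$ uniform points with probability at most
$C(n\ell)^{-3/4}$. Therefore
\[
\E[s_0/n;\ n\ge ct]\le Ct^{-3/4}.
\]
For the same reason, a mark lies on a loop without chord points with probability
at most $Ct^{-3/4}$. Two given marks lie on the same strand with conditional
probability at most $2/(2n+1)$, since the second mark and the chord points are
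exchangeable. Outside these events, the marks single out $\nu$ different strands.
Lemma~\ref{lem:mix} and Jensen's inequality give a coupling with
\begin{equation}\label{eq:couple}
\P(\pi\ne\pi^*)\le C\nu^4t^{-9/16},
\end{equation}
where the uniform admissible matching $\pi^*$ is independent of $\xi$ and of the
positions of the marks.

\emph{Step 4: The derivative for $t\ge2$.} Let $f^*$ be the expectation of $f$
with $\pi$ replaced by $\pi^*$, and put $H=\E[f\mid\xi]-f^*$. Then $|H|\le1$ and
\begin{equation}\label{eq:H}
\E|H|\le C\nu^4t^{-9/16},\qquad
\big|\E[H\mid\xi_j]\big|\le C(\nu+\tilde N_j)^4t^{-9/16}.
\end{equation}
The first bound follows from \eqref{eq:couple}. For the second, regard the
$\tilde N_j$ links to child $j$ as additional marks, and apply
\eqref{eq:couple} to the other $k-1$ children. Composing a uniform admissible
matching with the connections made by child $j$ leaves, by symmetry, a uniform
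admissible matching of the original marks.

Write $S_j=S_j'+S_j''$ with $S_j'=S_j\mathbf 1\{|S_j|\le\sqrt t\}$. By
\eqref{eq:score}, the sum $\sum_jS_j'$ has mean $O(\sqrt t)$ and variance $O(t)$.
Bernstein's inequality gives $\P(|\sum_jS_j'|>x\sqrt t)\le C\e^{-cx}$. Splitting
at $x=C\ln t$, we get
\[
\E\Big|H\sum_jS_j'\Big|\le C\sqrt t\,\ln t\;\E|H|+C/t .
\]
Since $|S_j''|\le S_j^2/\sqrt t$, the bounds \eqref{eq:score} and \eqref{eq:H} give
\[
\sum_j\big|\E[HS_j'']\big|\le C\nu^4k\beta^2t^{-1/2-9/16}\le C\nu^4t^{-1/16}.
\]
As $\partial\E f=\E[H\sum_jS_j]$, we conclude that
\begin{equation}\label{eq:decay}
|\partial\E f|\le C\nu^4t^{-1/16}\ln t .
\end{equation}
Together with Step~1, this proves the first assertion.

By \eqref{eq:couple}, $\kappa_k=\kappa^*+O(t^{-9/16})$, where $\kappa^*=1/2$ for
$u\in\{0,1\}$ and $\kappa^*=2/3$ otherwise. By \eqref{eq:K},
$K_u(t)\to\kappa^*$ as $t\to\infty$. For $t$ above a large constant $t_0$, the
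remaining assertions follow from these facts and \eqref{eq:decay}. For $t\le t_0$
they follow from \eqref{eq:bounded} and Proposition~\ref{prop:chords} once $m$ is
large.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gw} and~\ref{thm:asy}]
We use the exploration scheme of \cite[Section~3]{BELR}, in the annealed form
that also appears in \cite{KLM2}. Delete the links on all single-link edges. Let
$F(\beta)$ be the expected number of deleted links that touch the resulting root
loop. Starting afresh below each of these links produces a Galton-Watson process
of mean $F(\beta)$, in which an individual is childless with positive
probability. If it dies out, then $\gamma$ is obtained by merging finitely many
finite loops. If $\gamma$ is finite, it crosses each single link it meets twice,
and so visits all individuals. Thus $\beta$ is subcritical if and only if
$F(\beta)\le1$.

Take a path $x_0,\dots,x_n$. Attach to $x_i$ a further $k_i$ children with
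independent Galton-Watson subtrees, where the $k_i$ are independent and
$\P(k_i=k)=(k+1)\P(Z=k+1)/m$. Delete the links on single-link edges. Let $Q_n$ be
the probability that $(x_0,0)$ shares a loop with a uniform point at $x_n$.
Counting the deleted links by their depth gives
\begin{equation}\label{eq:spine}
F(\beta)=m\beta\e^{-\beta}\sum_{n\ge0}m^nQ_n,\qquad Q_0=\E\kappa_{k_0}.
\end{equation}

For $n\ge1$, the connection requires at least two links on every edge of the
path, so $Q_n\le\beta^{2n}$. To differentiate $Q_n$, fix the $k_i$ and replace time
$0$ by a uniform time. Differentiating the law of the link numbers on the path
contributes at most $n(C\beta^2)^n$ in absolute value. Given these numbers, the
children attached to $x_i$ enter only through the matching $\pi$ of independent
uniform marks at $x_i$. These marks are the links of the adjacent path edges,
together with the starting or end point if $i\in\{0,n\}$. We may therefore apply
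Lemma~\ref{lem:vertex} at each $x_i$. Since $\E[(N^e)^4;N^e\ge2]\le C\beta^2$,
this gives
\[
Q_n+|\partial Q_n|\le(n+1)(C\beta^2)^n,\qquad
\sum_{n\ge1}m^n\big(Q_n+|\partial Q_n|\big)\le C\beta .
\]
Inserting this in \eqref{eq:spine} and using Lemma~\ref{lem:vertex} again, we find
\[
\frac{\partial F}{m\beta\e^{-\beta}}
\ge\E\big[\kappa_{k_0}+\partial\kappa_{k_0}\big]-C\beta
\ge\frac1{100}-C\beta>0
\]
for large $m$. So $F$ is continuous and strictly increasing on $[1/m,C_0/m]$.

Every $\beta\le1/m$ is subcritical, because then $m(1-\e^{-\beta})<1$. By
Proposition~\ref{prop:super}, no $\beta\ge C_0/m$ is subcritical. Hence $F=1$ has
a unique solution $\beta_c$ in $[1/m,C_0/m]$, and the subcritical parameters are
exactly those in $(0,\beta_c]$.

For fixed $\beta$, the property that all loops are almost surely finite holds for
finite trees and passes from a tree to the subtrees of the children of its root.
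By the zero-one law for such inherited properties \cite[Proposition~5.6]{LP}, it
has probability zero or one given that $T$ is infinite. This proves
Theorem~\ref{thm:gw}.

Finally, $F(\beta_c)=1$, \eqref{eq:spine} and Lemma~\ref{lem:vertex} yield
\[
\beta_c\,\E\big[Z\,K_u(\beta_c^2(Z-1)/2)\big]=1+o(1).
\]
Since $|K_u'|\le1$ and $K_u\ge1/2$, Theorem~\ref{thm:asy} follows.
\end{proof}

\section{Solution of the combinatorial problem}\label{sec:chords}

We count loops with a Gaussian matrix integral, as Harer and Zagier \cite{HZ} did
for untwisted chords. For the twisted chords we use a result of Sommers and
Khoruzhenko \cite{SK}. Let $W$ be an $N\times N$ matrix of independent real
centred Gaussian entries of variance $2b$, and let $s_\mu(W)$ be the Schur
function of its eigenvalues. Then $\E s_\mu(W)=0$ unless all parts of $\mu$ are
even, and
\begin{equation}\label{eq:SK}
\E s_{(2j)}(W)=(2b)^jN(N+2)\cdots(N+2j-2).
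\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:chords}]
Let $Y$ be the number of loops, and let $\kappa$ be the probability in question.
A chord of either type between different loops decreases $Y$ by one. For two
points on the same loop, one type increases $Y$ by one and the other leaves it
unchanged. Hence
\begin{equation}\label{eq:dY}
(\partial_a+\partial_b)\E Y=\kappa-2(1-\kappa)=3\kappa-2 .
\end{equation}

Let $G$ be a centred Hermitian Gaussian matrix, independent of $W$, with
$\E G_{ij}G_{kl}=2a\,\delta_{il}\delta_{jk}$. In Wick's formula, contractions of
$G$ are untwisted chords and contractions of $W$ are twisted chords. Therefore
\[
\E\tr\e^{G+W}=\e^{a+b}\,\E N^Y.
\]
Let $X$ be Hermitian with eigenvalues $x_i$, and let
$\mathcal V=\det(x_i^n)$, $0\le n<N$, be their Vandermonde determinant. The radial
form of the heat semigroup on Hermitian matrices gives
\[
\E\tr\e^{X+G}=\mathcal V^{-1}\exp\Big(a\sum_i\partial_{x_i}^2\Big)
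\Big(\mathcal V\sum_i\e^{x_i}\Big).
\]
Write $\mathcal V=\det(P_n(x_i))$ with the monic polynomials
$P_n=\e^{-a\partial_x^2}x^n$, and note that
$\e^{a\partial_x^2}(\e^xP_n)=\e^{a+x}(x+2a)^n$. The right side is thus
$\mathcal V^{-1}$ times a sum of $N$ determinants. The $n$-th is obtained from
$\mathcal V$ by replacing the column $x^n$ by $\e^{a+x}(x+2a)^n$.

Expand this column in monomials $x^l$ and divide by $\mathcal V$. The monomial
$l=n$ gives $1$, and the other $l<N$ give $0$. For $l\ge N$ we get
$(-1)^{N-1-n}s_\mu(X)$ with the hook $\mu=(l-N+1,1^{N-1-n})$. The resulting
identity extends analytically to all matrices $X$, so we may put $X=W$. A hook
with only even parts is a single row. By \eqref{eq:SK},
\[
\e^b\,\E N^Y=\sum_{i\ge0}\binom N{i+1}\frac{(2a)^i}{i!}
+\sum_{j\ge1}(2b)^j\prod_{l=0}^{j-1}(N+2l)
\sum_{i\ge0}\binom{N-1}i\frac{(2a)^i}{(2j+i)!}.
\]
The coefficients of $a^ib^j$ on both sides are polynomials in $N$, so we may
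differentiate at $N=1$. By the beta integral, the mean of $Y$ given $j\ge1$
twisted chords is
\[
\sum_{l=0}^{j-1}\frac1{2l+1}+\int_0^1(1-x)^{2j}\,\frac{1-\e^{-2ax}}x\dd x .
\]
For $j=0$ it is $1+\int_0^1(1-x)(1-\e^{-2ax})x^{-1}\dd x$. Put $w=x(2-x)$, so that
the sum over $l$ equals $\int_0^1(1-(1-w)^j)w^{-1}\dd x$. Averaging over $j$ gives
\[
\E Y=\int_0^1\Big[\frac{1-\e^{-bw}}w+\e^{-bw}\,\frac{1-\e^{-2ax}}x
+\e^{-b-2ax}\Big]\dd x .
\]
Now \eqref{eq:dY} shows that $\kappa=K(a,b)$.

For the inequalities, put $z_1=2ax+bw$ and $z_2=2ax+b$, so that
$z_1\le z_2\le z_1+b$. Since $(4-x)\e^{-z_1}\ge(1+2x)\e^{-z_2}$, the integral in
\eqref{eq:K} is at least $-1/2$. Hence $K\ge1/2$. Next, let $(a,b)=((1-q)t,qt)$
and $\psi(z)=(1-2z)\e^{-z}$. Then
\[
3\big(K_u+2tK_u'\big)=2+\int_0^1\big[(4-x)\psi(z_1)-(1+2x)\psi(z_2)\big]\dd x
-\frac12\int_0^1\psi(by)\dd y .
\]
On $[0,\infty)$ we have $-0.447\le\psi\le1$ and $\psi'\le1$. Moreover, $\psi$
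decreases on $[0,1/2]$ and is negative afterwards.

Suppose that $b\ge1/5$. Since $\psi(z_2)\le\max\{\psi(z_1),0\}$, the square bracket
is at least $-0.447(4-x)$. The last integral is at most
$\int_0^1\psi(y/5)\dd y<0.732$. So the right side is at least
$2-1.565-0.366>3/50$.

Suppose that $b<1/5$. Then $\psi(z_2)\le\psi(z_1)+1/5$, so the square bracket is at
least $-1.341(1-x)-(1+2x)/5$. The right side is at least
$2-0.671-0.4-0.5>3/50$.
\end{proof}

\end{document}
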